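\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\operatorname*{\mathbb{E}}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\empT}{\mathsf{T}^{\mathrm{Em}}}
\newcommand{\cost}{\mathsf{c}}
\newcommand{\cf}{\mathsf{f}}
\newcommand{\cg}{\mathsf{g}}
\newcommand{\ch}{\mathsf{h}}
\newcommand{\osc}{\mathsf{sc}}

\title{A Short Analysis of Algorithmic Transport for Product Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
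\maketitle

\begin{abstract}
We revisit the task of turning a sample $x$ of a product distribution $\mu$ over $\R^n$ into a nearby sample $y$ of an arbitrary distribution $\nu$, in time polynomial in $n$. Beigi, Etesami, Mahmoody and Najafi (ISAAC 2025) showed that, given samplers that produce one coordinate at a time, a matching algorithm does this at cost at most $\Delta+\delta$. Here $\Delta$ is the best cost of an online transport, and $\delta$ is a sampling error that does not depend on $\nu$. Our main result is a short and elementary proof of their theorem, with the same hypotheses, constants and oracle costs.
\begin{itemize}
\item We replace their multi-round analysis of transports between random distributions with a single lemma, proved for fixed batches of numbers by linearity of expectation. The only borrowed result is that the Hungarian method finds an optimal transport between two batches.
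\item The same lemma extends the theorem to convex costs that are not powers of a metric.
\end{itemize}
\end{abstract}

\tableofcontents

\section{Introduction}

Optimal transport (OT) measures how far samples of one distribution must be moved to become samples of another. For distributions $\mu,\nu$ and a cost $\cost$, it studies
\[
\T_\cost(\mu,\nu)=\inf_{\pi}\ \Ex_{(x,y)\sim\pi}\cost(x,y),
\]
where $\pi$ ranges over the couplings of $\mu$ and $\nu$. Good couplings in high dimension are often built one coordinate at a time. The Knothe--Rosenblatt transport~\cite{Kno57,Ros52} has this form, as does the coupling behind Talagrand's inequality for the Gaussian measure~\cite{Tal96}.

\paragraph{Algorithmic OT.}
Beigi, Etesami, Mahmoody and Najafi~\cite{BEMN25} asked for such couplings to be computed: given $x\sim\mu$, one must output $y\sim\nu$ in time polynomial in the dimension. Their main theorem achieves this for every product source $\mu$. In round $i$, the algorithm hides $x_i$ in a batch of $k$ samples of $\mu_i$. It matches this batch optimally to $k$ samples of the next coordinate of $\nu$, conditioned on the output so far, and returns the partner of $x_i$. From this they derived an algorithmic form of Talagrand's inequality and answered a question of~\cite{EMM20} on computational concentration of measure.

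\paragraph{Minibatch OT.}
A random pair from an optimal matching of two batches is a familiar object in machine learning~\cite{FZFGC20,PBD23}, and hiding an input among simulated ones is also used in online matching~\cite{CKKZ23}. Bo\"it\'e, Delon and Nadjahi~\cite{BDN26} call the distribution of this pair the expected batch OT plan. They record its marginals and its cost, and for the quadratic cost they obtain convergence rates when the source is Gaussian and the target has finite support. The theorem of~\cite{BEMN25} needs a different kind of estimate. The target changes with every prefix of the output, so the error has to be bounded in terms of the source alone.

\subsection{Our Contributions}

The algorithm above takes four lines to describe, but its analysis in~\cite{BEMN25}, the only one we know of, is much longer. This suggests the following question.
\begin{quote}
\emph{Can the guarantee $\Delta+\delta$ be proved as directly as the algorithm is stated?}
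\end{quote}

\paragraph{Main Result: A Proof from One Lemma.}
We prove the main theorem of~\cite{BEMN25} in full (Theorem~\ref{thm:main}). The cost is bounded in three steps.
\begin{enumerate}
\item \emph{Fix the output.} The expected cost of round $i$ depends on the past only through $y_1,\dots,y_{i-1}$, and $y$ is distributed as $\nu$. For a fixed $y$, we are left with $n$ matching problems on the line and no adaptivity.
\item \emph{Make the triangle inequality linear.} By convexity, the $p$th power of the triangle inequality holds with suitable constant weights. In this form it passes through sums, expectations and infima.
\item \emph{Exhibit one plan.} For fixed batches, a walk of three steps gives a transport plan that the optimal matching can only improve on. Its steps account for the three terms of $\Delta+\delta/2+\delta/2$.
\end{enumerate}

\paragraph{Comparison with the Original Proof.}
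The proof in~\cite{BEMN25} follows the joint history of input and output through all the rounds. It uses a calculus of distributions over distributions, a multi-round triangle inequality for Wasserstein costs (applied twice), and an auxiliary Lambda function that is finally identified with $\Delta$. These are Lemmas 11, 15, 23 and 27 and Propositions 12, 16 and 22 of the full version. Lemma~\ref{lem:three} below takes the place of all seven. We do not invoke the triangle inequality for Wasserstein costs, and we do not need optimal couplings to exist or to be chosen measurably.

The algorithm, the reason its output has the right distribution, and the idea of pulling the target batch back to the source through a coupling are all due to~\cite{BEMN25}. Our walk is a finitely supported instance of the usual gluing of couplings~\cite{Vil03}. Weighted inequalities like the one in the second step are classical, and Golse~\cite{Gol23} uses one in his duality proof of the Wasserstein triangle inequality. Our contribution is to reduce the whole analysis to one linear inequality about fixed batches.

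\paragraph{Algorithmic Transport for Convex Costs.}
Our lemma makes no reference to metrics or exponents. As a result, it also handles costs such as $\sum_i(e^{|x_i-y_i|}-1)$, which the original theorem does not cover (Theorem~\ref{thm:convex}).

\section{Basic Concepts}

This section fixes notation and recalls the definitions of~\cite{BEMN25} that appear in the theorem.

\paragraph{Notation.}
Write $[n]=\{1,\dots,n\}$ and $y_{[i]}=(y_1,\dots,y_i)$. For a distribution $\nu$ over $\R^n$, the $i$th marginal is $\nu_i$, and $\nu_i|y_{[i-1]}$ is the conditional distribution of the $i$th coordinate given the earlier ones. Statements about conditional distributions are meant almost surely. A \emph{batch} is a tuple $X\in\R^k$, and $U_X$ is the distribution of $X_t$ for a uniform $t\in[k]$. We write $X\sim\alpha^k$ when the entries are independent samples of $\alpha$.

\paragraph{Transportation Costs.}
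A \emph{cost} is a non-negative, lower semi-continuous function of two points. A cost $\cf$ on $\R^n$ is \emph{linear} over costs $\cf_1,\dots,\cf_n$ on $\R$ if $\cf(x,y)=\sum_i\cf_i(x_i,y_i)$. For a coupling $\pi$ we put $\T_\cf(\pi)=\Ex_{(x,y)\sim\pi}\cf(x,y)$, and $\T_\cf(\alpha,\beta)$ is the infimum of this quantity over the couplings of $\alpha$ and $\beta$. Expected costs may be infinite.

\begin{definition}[Empirical, Matching and Delta Costs]
For a cost $\cf$ on $\R$, distributions $\alpha,\beta$ over $\R$, and independent batches $X\sim\alpha^k$ and $Y\sim\beta^k$, let
\[
\empT_{\cf,k}(\alpha)=\Ex\,\T_\cf(U_X,\alpha),
\qquad
\M_{\cf,k}(\alpha,\beta)=\Ex\,\T_\cf(U_X,U_Y).
\]
For a linear cost $\cf$ on $\R^n$ and distributions $\mu,\nu$ over $\R^n$, let
\[
\Delta_\cf(\mu,\nu)=\Ex_{y\sim\nu}\sum_{i\in[n]}\T_{\cf_i}\big(\mu_i,\ \nu_i|y_{[i-1]}\big).
\]
\end{definition}

For a product $\mu$, a separate result~\cite[Theorem 10]{BEMN25} identifies $\Delta_\cf(\mu,\nu)$ with the least cost of an online transport. We use only the formula above.

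\begin{definition}[Algorithmic Transport and Online Coupling]
A randomized algorithm $A$ \emph{transports} $\mu$ to $\nu$ if its output $y$ on input $x\sim\mu$ is distributed as $\nu$. Its cost is $\T_\cf(A)=\Ex\,\cf(x,y)$. It is \emph{online} if it outputs $y_i$ before reading $x_{i+1}$. The pair $(x,y)$ is an \emph{online coupling} if, for each $i$, conditioned on the \emph{history} $(x_{[i-1]},y_{[i-1]})$ we have $x_i\sim\mu_i|x_{[i-1]}$ and $y_i\sim\nu_i|y_{[i-1]}$.
\end{definition}

\begin{definition}[Sequential Sampler]
A \emph{sequential sampler} $\hat\nu$ answers a query $y_{[i-1]}$ with a fresh sample of $\nu_i|y_{[i-1]}$, at a charge $\osc_\nu(y_{[i-1]})\ge0$. Its \emph{average cost} is the expected charge for one full sample,
$\osc_\nu=\Ex_{y\sim\nu}\sum_{i\in[n]}\osc_\nu(y_{[i-1]})$.
The expected total charge for the queries of an algorithm $A$ is denoted by $\osc^A_\nu$.
\end{definition}

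\paragraph{Computational Model.}
Algorithms work with real numbers. An arithmetic operation, a comparison, an oracle call, an evaluation of a coordinate cost, and a uniform choice from $[k]$ each take one step.

\section{Basic Tools}

We need one lemma. It bounds the cost of matching two random batches by a quantity in which the only empirical error is that of the source.

\begin{lemma}[Three-Step Bound]\label{lem:three}
Let $\cf,\cg,\ch$ be linear costs on $\R^n$, with every $\cg_i$ symmetric, such that
\begin{equation}\label{eq:hyp}
\cf(u,v)\le\cg(u,z)+\cg(z,w)+\ch(w,v)\qquad\text{for all }u,z,w,v\in\R^n.
\end{equation}
Then for all distributions $\alpha_1,\dots,\alpha_n,\beta_1,\dots,\beta_n$ over $\R$,
\[
\sum_{i}\M_{\cf_i,k}(\alpha_i,\beta_i)\le 2\sum_{i}\empT_{\cg_i,k}(\alpha_i)+\sum_{i}\T_{\ch_i}(\alpha_i,\beta_i).
\]
\end{lemma}

\begin{proof}
For each $i$, let $\gamma_i$ be any coupling of $\alpha_i$ and $\beta_i$. Draw $X^i\sim\alpha_i^k$ and, independently, $k$ independent pairs $(W^i_j,Y^i_j)\sim\gamma_i$. Then $Y^i\sim\beta_i^k$ is independent of $X^i$, and $W^i\sim\alpha_i^k$. We claim that for every value of these batches,
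\begin{equation}\label{eq:fixed}
\sum_i\T_{\cf_i}(U_{X^i},U_{Y^i})\le
\sum_i\Big(\T_{\cg_i}(U_{X^i},\alpha_i)+\T_{\cg_i}(\alpha_i,U_{W^i})+\frac1k\sum_{j\in[k]}\ch_i(W^i_j,Y^i_j)\Big).
\end{equation}
The three terms in parentheses have expectations $\empT_{\cg_i,k}(\alpha_i)$, $\empT_{\cg_i,k}(\alpha_i)$ (by symmetry) and $\T_{\ch_i}(\gamma_i)$. So the lemma follows by taking expectations and then the infimum over the $\gamma_i$.

To prove~\eqref{eq:fixed}, fix the batches. Let $P_i$ be any coupling of $U_{X^i}$ and $\alpha_i$, and let $Q_i$ be any coupling of $\alpha_i$ and $U_{W^i}$. For each $i$, walk from the target batch back to the source batch:
\begin{enumerate}
\item Pick $j\in[k]$ uniformly and set $(w_i,v_i)=(W^i_j,Y^i_j)$. Thus $v_i\sim U_{Y^i}$ and $w_i\sim U_{W^i}$.
\item Given $w_i$, draw $z_i$ so that $(z_i,w_i)\sim Q_i$. Thus $z_i\sim\alpha_i$.
\item Given $z_i$, draw $u_i$ so that $(u_i,z_i)\sim P_i$. Thus $u_i\sim U_{X^i}$.
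\end{enumerate}
The pair $(u_i,v_i)$ couples $U_{X^i}$ and $U_{Y^i}$. Hence the left side of~\eqref{eq:fixed} is at most $\Ex\,\cf(u,v)$, and by~\eqref{eq:hyp},
\[
\Ex\,\cf(u,v)\le\sum_i\Big(\T_{\cg_i}(P_i)+\T_{\cg_i}(Q_i)+\frac1k\sum_{j\in[k]}\ch_i(W^i_j,Y^i_j)\Big).
\]
Taking the infimum over the $P_i$ and $Q_i$ gives~\eqref{eq:fixed}.
\end{proof}

\section{Algorithmic Transport for Products}

We now state and prove the main theorem of~\cite{BEMN25} (Theorem 26 of the full version).

\begin{theorem}[Main Result]\label{thm:main}
Let $\mu=\mu_1\otimes\dots\otimes\mu_n$ and $\nu$ be distributions over $\R^n$ with sequential samplers $\hat\mu,\hat\nu$. Let $\cost$ be a symmetric cost that obeys the triangle inequality, let $p\ge1$, and assume that $\cost^p$ is linear over symmetric costs $\cost_1,\dots,\cost_n$. For an integer $k\ge1$, put
\[
\delta=2\Big(\sum_{i\in[n]}\empT_{\cost_i,k}(\mu_i)\Big)^{1/p},
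\qquad
\Delta=\Delta_{\cost^p}(\mu,\nu)^{1/p}.
\]
There are online algorithms $A_k,B_k$, with oracle access to $\hat\mu,\hat\nu$, for which the following hold.
\begin{enumerate}
\item $A_k$ runs in time $\poly(nk)$, transports $\mu$ to $\nu$ through an online coupling, and satisfies
\[
\T_{\cost^p}(A_k)^{1/p}\le\delta+\Delta.
\]
\item Its oracle costs satisfy $\osc^{A_k}_\mu\le k\cdot\osc_\mu$ and $\osc^{A_k}_\nu\le k\cdot\osc_\nu$.
\item $B_k$ transports $\nu$ to $\mu$ with the same guarantees.
\end{enumerate}
\end{theorem}

\begin{proof}
We describe the algorithm and then check each guarantee.

\paragraph{The Algorithm $A_k$.}
In round $i$, on reading $x_i$, do the following.
\begin{enumerate}
\item Pick $t\in[k]$ uniformly. Set $X_t=x_i$, and fill the rest of $X$ with $k-1$ calls to $\hat\mu(x_{[i-1]})$.
\item Fill a batch $Y$ with $k$ calls to $\hat\nu(y_{[i-1]})$.
\item Run the Hungarian method (Fact~\ref{fact:hungarian}) on $(X,Y)$, obtaining a permutation $\sigma$ with
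\[
\frac1k\sum_{j\in[k]}\cost_i(X_j,Y_{\sigma(j)})=\T_{\cost_i}(U_X,U_Y).
\]
\item Output $y_i=Y_{\sigma(t)}$.
\end{enumerate}
The algorithm is online and takes time $\poly(nk)$.

\paragraph{Transportation.}
Assume inductively that $y_{[i-1]}$ is distributed as a prefix of $\nu$, and condition on the history $(x_{[i-1]},y_{[i-1]})$. The history is determined by $x_{[i-1]}$ and the randomness of earlier rounds. Since $\mu$ is a product, $x_i$ is still distributed as $\mu_i$. So $X\sim\mu_i^k$ whichever $t$ was picked, and the round has the following description:
\begin{equation}\label{eq:round}
\begin{gathered}
X\sim\mu_i^k,\quad Y\sim(\nu_i|y_{[i-1]})^k\quad\text{and a uniform }t\in[k]\text{ are independent},\\
\text{and}\quad (x_i,y_i)=(X_t,Y_{\sigma(t)}).
\end{gathered}
\end{equation}
As $\sigma$ depends only on $(X,Y)$, the index $\sigma(t)$ is also uniform and independent of $(X,Y)$. Therefore $y_i\sim\nu_i|y_{[i-1]}$. This completes the induction, so $y\sim\nu$ and the coupling is online.

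\paragraph{The Cost.}
Averaging over $t$ and then over $X,Y$ in~\eqref{eq:round}, the expectation of $\cost_i(x_i,y_i)$ given the history is $\M_{\cost_i,k}(\mu_i,\nu_i|y_{[i-1]})$. This depends only on $y$, so
\begin{equation}\label{eq:identity}
\T_{\cost^p}(A_k)=\Ex_{y\sim\nu}\sum_{i\in[n]}\M_{\cost_i,k}\big(\mu_i,\ \nu_i|y_{[i-1]}\big).
\end{equation}
We may assume that $\delta$ and $\Delta$ are finite. Take any $r>\delta/2$ and $s>\Delta$, and put $L=2r+s$. The triangle inequality for $\cost$ gives
\[
\frac{\cost(u,v)}{L}\le\frac rL\cdot\frac{\cost(u,z)}{r}+\frac rL\cdot\frac{\cost(z,w)}{r}+\frac sL\cdot\frac{\cost(w,v)}{s}.
\]
The right side is a convex combination. By convexity of the $p$th power, \eqref{eq:hyp} therefore holds for
\[
\cf=\cost^p,\qquad \cg=(L/r)^{p-1}\,\cost^p,\qquad \ch=(L/s)^{p-1}\,\cost^p.
\]
For each fixed $y$, apply Lemma~\ref{lem:three} with $\alpha_i=\mu_i$ and $\beta_i=\nu_i|y_{[i-1]}$. Averaging over $y\sim\nu$ and using~\eqref{eq:identity},
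\[
\T_{\cost^p}(A_k)\le 2\,(L/r)^{p-1}(\delta/2)^p+(L/s)^{p-1}\Delta^p\le L^{p-1}(2r+s)=L^p.
\]
Letting $r\downarrow\delta/2$ and $s\downarrow\Delta$ proves the bound.

\paragraph{Oracle Costs.}
Round $i$ makes at most $k$ calls to each of $\hat\mu(x_{[i-1]})$ and $\hat\nu(y_{[i-1]})$. Since $x\sim\mu$ and $y\sim\nu$, the expected charges are at most $k\cdot\osc_\mu$ and $k\cdot\osc_\nu$.

\paragraph{Inverse Transport.}
On input $y\sim\nu$, round $i$ of $B_k$ places $y_i$ at a uniform position $t'$ of $Y$ and fills the rest of $Y$ from $\hat\nu(y_{[i-1]})$. It fills all of $X$ from $\hat\mu(x_{[i-1]})$, computes $\sigma$ as before, and outputs $x_i=X_t$ for $t=\sigma^{-1}(t')$.

The history is now determined by $y_{[i-1]}$ and the randomness of earlier rounds, so conditioned on it we have $y_i\sim\nu_i|y_{[i-1]}$. Hence $t'$, and with it $t$, is uniform and independent of $(X,Y)$, and the round again satisfies~\eqref{eq:round}. Thus $A_k$ and $B_k$ produce the same joint distribution of $(x,y)$. Their transportation costs agree because $\cost$ is symmetric, and the time and oracle bounds hold for the same reasons as before.
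\end{proof}

\begin{remark}[Sampling the Pull-Back]
The batch $W^i$ in Lemma~\ref{lem:three} plays the role of the pulled-back distribution in~\cite{BEMN25}. There it is defined as an average of $k$ conditional distributions and then identified with an empirical distribution (Proposition 22, Part 3). This identification holds for deterministic maps but needs an adjustment in general. For example, if $k=1$ and the coupling sends a single point to a fair bit, then the average is a fair bit, whereas an empirical distribution is a point mass. Drawing the pairs $(W^i_j,Y^i_j)$ together avoids the issue.
\end{remark}

\subsection{Extension to Convex Costs}

The triangle inequality and the exponent $p$ entered the proof only when we verified~\eqref{eq:hyp}. Other costs can be treated in the same way. Let $\varphi\colon[0,\infty)\to[0,\infty)$ be convex and non-decreasing. For $\lambda>0$, write $\varphi_\lambda$ both for the cost $\varphi(|x-y|/\lambda)$ on $\R$ and for its sum over the coordinates of $\R^n$.

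\begin{theorem}[Algorithmic Transport for Convex Costs]\label{thm:convex}
Let $\mu,\nu$ be as in Theorem~\ref{thm:main}, and let $A_k$ compute $\sigma$ by sorting both batches, breaking ties by position. Then $A_k$ transports $\mu$ to $\nu$ through an online coupling in time $O(nk\log(2k))$. For every $\varphi$ as above, all $r,s>0$, and $L=2r+s$,
\[
\T_{\varphi_L}(A_k)\le\frac{2r}{L}\sum_{i\in[n]}\empT_{\varphi_r,k}(\mu_i)+\frac sL\,\Delta_{\varphi_s}(\mu,\nu).
\]
\end{theorem}

\begin{proof}
The permutation $\sigma$ still depends only on $(X,Y)$, and it is optimal for $\varphi_L$ by Fact~\ref{fact:sorting}. So the coupling is online, and~\eqref{eq:identity} holds with $\varphi_L$ in place of $\cost^p$ and $\cost_i$. In each coordinate, monotonicity and convexity give
\[
\varphi\Big(\frac{|u_i-v_i|}{L}\Big)\le
\frac rL\,\varphi\Big(\frac{|u_i-z_i|}{r}\Big)+\frac rL\,\varphi\Big(\frac{|z_i-w_i|}{r}\Big)+\frac sL\,\varphi\Big(\frac{|w_i-v_i|}{s}\Big).
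\]
Apply Lemma~\ref{lem:three} with $\cf=\varphi_L$, $\cg=(r/L)\varphi_r$ and $\ch=(s/L)\varphi_s$ for each fixed $y$, and average over $y\sim\nu$.
\end{proof}

The case $\varphi(t)=e^t-1$ lies outside Theorem~\ref{thm:main} for every $p$. Indeed, the triangle inequality for $\varphi(|x-y|)^{1/p}$ would force $\varphi(2t)\le2^p\varphi(t)$ for all $t$.

\appendix
\section{Borrowed Results}

The first fact is the subroutine of the algorithm, both here and in~\cite{BEMN25}. The second is used only for Theorem~\ref{thm:convex}.

\begin{fact}[The Hungarian Method \cite{Bir46,Kuh55,Mun57}]\label{fact:hungarian}
There is a deterministic $\poly(k)$-time algorithm that, given the numbers $\cf(X_j,Y_l)$ for batches $X,Y\in\R^k$ and a cost $\cf$ on $\R$, returns a permutation $\sigma$ of $[k]$ with
$\frac1k\sum_j\cf(X_j,Y_{\sigma(j)})=\T_\cf(U_X,U_Y)$.
\end{fact}

\begin{fact}[Optimality of Sorting {\cite[Theorem 2.18 and Remark 2.19]{Vil03}}]\label{fact:sorting}
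Let $\cf(x,y)=\varphi(|x-y|)$, where $\varphi\colon[0,\infty)\to[0,\infty)$ is convex and non-decreasing. Then matching the $j$th smallest entry of $X$ to the $j$th smallest entry of $Y$, for every $j\in[k]$, has average cost $\T_\cf(U_X,U_Y)$.
\end{fact}

\end{document}
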